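\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Best Constant in the Free Khintchine Inequality for $2<p\leq 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54, 46L52; Secondary 15A45, 60E15}
\keywords{Khintchine inequality, free group, semicircular system, matrix Dyson equation}

\begin{abstract}
We determine, for every real $2<p\leq8$, the best constant in the Khintchine
inequality with matrix coefficients for the generators of a free group and for
free semicircular variables. For $4\leq p\leq 8$ it is the $L_p$ norm of the
semicircle law, as at the even exponents. For $2<p<4$ it is the larger number
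$2^{1/p}$. The scalar problem is solved for all $p>0$. For non-even $p>8$ and
matrix coefficients we obtain only bounds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Problem}

Let $b_1,b_2,\ldots$ be an orthonormal sequence in a tracial probability space
$(\mathcal A,\tau)$. We write $\tr$ for the unnormalized trace on the $d\times d$
matrices, $\Tr=\tr\otimes\,\tau$, and $\|\cdot\|_p$ for the corresponding $L_p$
norms. For $p>2$ let $K_p$ be the smallest constant such that
\begin{equation}\label{khin}
\Big\|\sum_{i=1}^n x_i\otimes b_i\Big\|_p\leq K_p\max\Big\{
\Big\|\Big(\sum_i x_i^*x_i\Big)^{1/2}\Big\|_p,\
\Big\|\Big(\sum_i x_ix_i^*\Big)^{1/2}\Big\|_p\Big\}
\end{equation}
for all $n,d$ and all $d\times d$ matrices $x_i$.

By a \emph{free system} we mean one of the following four sequences: free Haar
unitaries (the generators of a free group in the regular representation), free
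symmetries (self-adjoint unitaries of trace zero), free circular variables, or
free semicircular variables. By a \emph{classical system} we mean independent
random signs or independent standard real Gaussian variables. The problem is to
find $K_p$ for the free systems. The natural point of comparison is the absolute
moment of the semicircle law $\sigma$,
\[
m_p=\frac1{2\pi}\int_{-2}^2|x|^p\sqrt{4-x^2}\,dx
=\frac{\Gamma(p+1)}{\Gamma(\frac p2+1)\,\Gamma(\frac p2+2)} .
\]
We have $m_2=1$, $m_4=2$, $m_6=5$. By H\"older's inequality, $m_p<2$ for
$2<p<4$ and $m_p>2$ for $p>4$.

\subsection{Earlier Work}

For scalar coefficients and random signs, Haagerup \cite{Haa} found the best
constants at all exponents. For $p>2$ they are given by the central limit
theorem. Inequality \eqref{khin} for random signs is due to Lust-Piquard
\cite{LP}. The free version goes back to Haagerup and Pisier \cite{HP}, who
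proved it for $p=\infty$ with constant $2$; see \cite{PP} for finite $p$ and for
longer words. Best constants in the dual inequality at $p=1$ were studied by
Haagerup and Musat \cite{HM}.

The closest earlier results are those of Buchholz \cite{Bu1,Bu2}. For even
integers $p$ he expanded the $p$-th power over pair partitions and obtained the
optimal constants, in particular $K_p^p=m_p$ for semicircular variables. This
expansion has no counterpart at other exponents, and we know of no earlier
determination of the free constant at a finite non-even $p>2$.

\subsection{Two Extremal Examples}\label{examples}

In this subsection the $b_i$ are self-adjoint. Lemma \ref{reduce} will show that
this is no restriction.

\subsubsection{Equal Scalar Coefficients}
Take $d=1$ and $x_i=n^{-1/2}$. The central limit theorem and Fatou's lemma give
$K_p^p\geq m_p$ for a free system. For a classical system they give
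$K_p^p\geq\gamma_p$, the $p$-th absolute moment of the standard Gaussian law.

\subsubsection{Arrow Matrices}
Take $d=n+1$ and $x_i=n^{-1/2}(e_{0i}+e_{i0})$, where the $e_{ij}$ are matrix
units. The sum in \eqref{khin} consists of one column and its adjoint, so by
Jensen's inequality
\[
\Tr\Big|\sum_i x_i\otimes b_i\Big|^p
=2\,\tau\Big[\Big(\frac1n\sum_i b_i^2\Big)^{p/2}\Big]\geq2,
\qquad
\tr\Big(\sum_i x_i^2\Big)^{p/2}=1+n^{1-p/2}.
\]
Hence $K_p^p\geq2$ for all $p>2$, for free and classical systems alike.

\subsection{The Main Results}

Up to $p=8$, one of these two examples is always extremal.

\begin{theorem}\label{main}
For each of the four free systems,
\[
K_p=2^{1/p}\quad\text{for }2<p\leq4,\qquad
K_p=m_p^{1/p}\quad\text{for }4\leq p\leq8 .
\]
For $p=2k+2\theta>8$, with $k$ an integer and $0\leq\theta<1$, we have
\begin{equation}\label{large}
m_p\leq K_p^p\leq 2\,m_{2k}^{1-\theta}\,m_{2k+2}^{\theta}.
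\end{equation}
\end{theorem}

We expect that $K_p^p=m_p$ for all $p\geq4$, but we have not been able to prove
this for non-even $p>8$.

The range $4\leq p\leq8$ rests on a two-sided estimate for a Fuglede--Kadison
determinant. It compares a semicircular sum with a single semicircular term of
the same variance.

\begin{theorem}\label{det}
Let $A_1,\ldots,A_n$ be Hermitian matrices and $s_1,\ldots,s_n$ free standard
semicircular variables. Put $S=\sum_iA_i^2$, $X=\sum_iA_i\otimes s_i$ and
$X_0=S^{1/2}\otimes s_1$. Then
\begin{equation}\label{detineq}
0\leq\Tr\log(1+X_0^2)-\Tr\log(1+X^2)\leq\frac12\sum_i\big\|[A_i,S]\big\|_2^2 .
\end{equation}
\end{theorem}

The argument for $p\leq4$ also applies to commuting variables.

\begin{theorem}\label{classical}
For both classical systems and $2<p\leq4$,
\[
\max\{2,\gamma_p\}\leq K_p^p\leq\max\{2,3^{p/2-1}\}.
\]
In particular, $K_p=2^{1/p}$ for $2<p\leq2+2\log2/\log3=3.26\ldots$
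\end{theorem}

For scalar coefficients there is no restriction on the exponent.

\begin{proposition}\label{scalar}
Let $u_1,\ldots,u_n$ be free Haar unitaries and let $a_i\in\mathbb C$ satisfy
$\sum_i|a_i|^2=1$. Then $\tau|\sum_ia_iu_i|^p$ is at least $m_p$ for $0<p\leq2$
and at most $m_p$ for $p\geq2$. Neither bound can be improved uniformly in $n$.
\end{proposition}

\subsection{Outline of the Paper}

Section \ref{secA} reduces the problem to self-adjoint sums, and Section
\ref{secP} collects the facts that we need about the matrix Dyson equation.
Section \ref{secLow} treats $2<p\leq4$ by testing an extremal sum on a top
eigenvector of its variance. Section \ref{secHigh} contains the proof of Theorem
\ref{det} and treats $4\leq p\leq8$. The pieces are assembled in Section
\ref{secS}. Proposition \ref{scalar} is proved in Section \ref{secSc}.

\section{Technical Assumptions}\label{secA}

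The following two assumptions are in force in Sections \ref{secP}--\ref{secS}.
\medskip

\noindent\textbf{Assumption 1.} \emph{The variables $b_i$ are self-adjoint.}
\medskip

\noindent\textbf{Assumption 2.} \emph{The coefficients are Hermitian. They are
denoted by $A_i$, and}
\[
X=\sum_iA_i\otimes b_i,\qquad S=\sum_iA_i^2 .
\]
With $q=p/2$, inequality \eqref{khin} then reads
\begin{equation}\label{sa}
\Tr|X|^p\leq K_p^p\,\tr S^{q}.
\end{equation}

\begin{lemma}\label{reduce}
The left-hand side of \eqref{khin} is the same for free Haar unitaries as for
free symmetries, and the same for circular as for semicircular variables. This
holds for every $p>0$. Under Assumption 1, imposing Assumption 2 does not change
the best constant.
\end{lemma}

\begin{proof}
Let $Z=\sum_ix_i\otimes b_i$. The distribution of the bounded operator $Z^*Z$ is
determined by the $x_i$ and the alternating moments
$\tau(b_{i_1}^*b_{i_2}\cdots b_{i_{2k-1}}^*b_{i_{2k}})$. Consider the noncrossing
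pairings of $\{1,\ldots,2k\}$ that join only positions with equal indices. Each
pair joins an odd and an even position. Therefore the alternating moment is the
number of these pairings, for circular as well as for semicircular variables
\cite{NS}. For Haar unitaries and for symmetries it is $1$ if such a pairing
exists and $0$ otherwise, since this is the condition for the word to cancel.

For the last assertion put
$A_i=\left(\begin{smallmatrix}0&x_i\\x_i^*&0\end{smallmatrix}\right)$. Then
$\Tr|X|^p=2\|Z\|_p^p$ and
$\tr S^q=\tr(\sum x_ix_i^*)^q+\tr(\sum x_i^*x_i)^q$, so \eqref{sa} implies
\eqref{khin}.
\end{proof}

\section{Preparatory Results}\label{secP}

\subsection{The Covariance Map and the Commutator Form}

Let $E=\mathrm{id}\otimes\tau$ and $\eta(B)=\sum_iA_iBA_i$. The map $\eta$ is
positive, $\eta(1)=S$, and $\tr B\,\eta(C)=\tr\eta(B)\,C$. For Hermitian $B,C$
define
\begin{equation}\label{form}
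\cE(B,C)=\frac12\sum_i\tr\,[A_i,B]^*[A_i,C]
=\operatorname{Re}\tr(SBC)-\tr B\,\eta(C).
\end{equation}
This is a positive semidefinite symmetric real bilinear form. We write
$\cE(B)=\cE(B,B)$, so that the right-hand side of \eqref{detineq} is $\cE(S)$.

\subsection{The Matrix Dyson Equation}

In the rest of this section the $b_i$ are semicircular. We use two known facts
\cite[(1.2) and Theorem 2.1]{HRS}. First, $G(z)=E(z-X)^{-1}$ satisfies
$zG=1+\eta(G)G$ for $\operatorname{Im}z>0$. Second, the equation
$W+\eta(W)W=1$ has exactly one solution $W$ with positive definite real part.

Since $(b_i)$ and $(-b_i)$ have the same distribution, $G(\mathrm i)=-\mathrm ih$,
where $h=E(1+X^2)^{-1}$. Thus $0<h\leq1$, and $h$ is the only positive definite
solution of
\begin{equation}\label{dyson}
h^{-1}=1+\eta(h).
\end{equation}
Expansion at $z=\infty$ gives, for $M_k=E(X^{2k})$,
\begin{equation}\label{rec}
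M_0=1,\qquad M_{k+1}=\sum_{j=0}^k\eta(M_j)M_{k-j}.
\end{equation}
In particular $M_1=S$ and $M_2=S^2+\eta(S)$, and
\begin{equation}\label{mom}
\Tr X^2=\tr S,\qquad \Tr X^4=2\tr S^2,\qquad \Tr X^6=5\tr S^3-3\,\cE(S).
\end{equation}
For the last identity note that $\tr M_3=2\tr S^3+3\tr S\eta(S)$.

\subsection{A Variational Formula}

Formulas of the following kind are known; see Mai and Speicher \cite{MS} and
Kargin \cite{Ka}. We include the short proof of the case needed here.

\begin{lemma}\label{var}
For positive definite $g$ let
$\Phi(g)=\tr\big(2g+g\,\eta(g)-2\log g-2\big)$. Then
\[
\Tr\log(1+X^2)=\Phi(h)=\min_{g>0}\Phi(g).
\]
\end{lemma}

\begin{proof}
Since $\tr g\,\eta(g)\geq0$, the function $\Phi$ tends to infinity when an
eigenvalue of $g$ tends to $0$ or $\infty$. So it has a minimizer. Its gradient
is $2(1+\eta(g)-g^{-1})$, and hence the minimizer is $h$.

Let $\Phi_t$ and $h_t=E(1+tX^2)^{-1}$ be the objects belonging to $\sqrt t\,X$.
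The gradient of $\Phi_t$ vanishes at $h_t$, so by \eqref{dyson}
\[
\frac d{dt}\Phi_t(h_t)=\tr h_t\,\eta(h_t)=\frac{\tr(1-h_t)}t
=\frac d{dt}\Tr\log(1+tX^2),\qquad t>0 .
\]
Both functions vanish at $t=0$.
\end{proof}

For $d=1$ the lemma states that
\begin{equation}\label{ell}
\ell(s):=\int\log(1+sx^2)\,d\sigma(x)=\min_{g>0}\,(2g+sg^2-2\log g-2),
\qquad s\geq0 .
\end{equation}
The minimum is attained at $g_0(s)=\int(1+sx^2)^{-1}d\sigma(x)$, which satisfies
$g_0+sg_0^2=1$.

\section{The Range $2<p\leq4$}\label{secLow}

\subsection{An Identity for Extremal Sums}

In this subsection $p>2$ is arbitrary. Fix $n$ and $d$, and let $C$ be the
maximum of $\Tr|X|^p/\tr S^q$ over all nonzero Hermitian tuples
$(A_1,\ldots,A_n)$. It is attained, by homogeneity and compactness. We take a
maximizing tuple with $\|S\|=1$ and a unit vector $v$ with $Sv=v$. Put
$r=q-1>0$.

\begin{lemma}\label{stat}
We have
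\begin{equation}\label{EL}
\langle v,E(|X|^p)\,v\rangle=\frac C2\,\langle v,\eta(1+S^r)\,v\rangle ,
\end{equation}
and the inner product on the right is at least $1$.
\end{lemma}

\begin{proof}
Let $P=vv^*$, and replace $A_i$ by $A_i+t(PA_i+A_iP)$. At $t=0$ the derivatives
of $X$ and $S$ are $PX+XP$ and $PS+SP+2\eta(P)$. The functions $|x|^p$ and
$|x|^q$ are continuously differentiable. Hence the derivatives of $\Tr|X|^p$ and
$\tr S^q$ are
\[
2p\,\langle v,E(|X|^p)v\rangle\qquad\text{and}\qquad
p\,\big(1+\langle v,\eta(S^r)v\rangle\big).
\]
The function $\Tr|X|^p-C\tr S^q$ has a maximum at $t=0$, and
$\langle v,\eta(1)v\rangle=1$. Both assertions follow.
\end{proof}

\subsection{The Upper Bound}

Let $\kappa=1$ for the free systems and $\kappa=2$ for the classical ones. For
vectors $w_{ij}\in\mathbb C^d$ we have, in $\mathbb C^d\otimes L_2(\mathcal A)$,
\begin{equation}\label{fourth}
\Big\|\sum_{i,j}w_{ij}\otimes b_ib_j\Big\|^2
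\leq\Big\|\sum_iw_{ii}\Big\|^2+\kappa\sum_{i,j}\|w_{ij}\|^2 .
\end{equation}
Indeed, in the free case the elements $1$, $b_i^2-1$ and $b_ib_j$ ($i\neq j$) are
orthogonal and have norm at most $1$. In the classical case $1$, $b_i^2-1$ and
$b_ib_j$ ($i<j$) are orthogonal, $\|b_i^2-1\|_2^2\leq2$, and
$\|w_{ij}+w_{ji}\|^2\leq2\|w_{ij}\|^2+2\|w_{ji}\|^2$.

\begin{proposition}\label{low}
For $2<p\leq4$ we have $K_p^p\leq C_0:=\max\{2,(1+\kappa)^{p/2-1}\}$.
\end{proposition}

\begin{proof}
We keep the extremal tuple from above; now $0<r\leq1$. Let $V$ be the isometry
$w=(w_1,\ldots,w_n)\mapsto\sum_jw_j\otimes b_j$ from $(\mathbb C^d)^n$ into
$\mathbb C^d\otimes L_2(\mathcal A)$, where $X$ acts by left multiplication. We
apply \eqref{fourth} with $w_{ij}=A_iw_j$. Since
$\|\sum_iA_iw_i\|^2\leq\|S\|\,\|w\|^2=\|w\|^2$, this gives
\[
V^*X^2V\leq(1+\kappa S)^{\oplus n}.
\]
The function $y^r$ is operator concave and operator monotone on $[0,\infty)$, so
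the operator Jensen inequality \cite{Bh} yields
\[
V^*|X|^{2r}V\leq(V^*X^2V)^r\leq\big((1+\kappa S)^r\big)^{\oplus n}.
\]
We evaluate this at $w=(A_1v,\ldots,A_nv)$, for which $Vw=X(v\otimes1)$, and
obtain
\begin{equation}\label{jensen}
\langle v,E(|X|^p)v\rangle\leq\big\langle v,\eta\big((1+\kappa S)^r\big)v\big\rangle .
\end{equation}

Next,
\begin{equation}\label{scal}
(1+\kappa s)^r\leq\frac{C_0}2\,(1+s^r)\qquad\text{for }0\leq s\leq1 .
\end{equation}
To see this put $u=s^r$. The left-hand side is the $\ell_{1/r}$ norm of
$(1,\kappa^ru)$, which is convex in $u$. The right-hand side is affine in $u$,
and the inequality holds at $u=0$ and $u=1$.

Since $0\leq S\leq1$, the relations \eqref{EL}, \eqref{jensen} and \eqref{scal}
give $C\leq C_0$. This bound does not depend on $n$ or $d$.
\end{proof}

\section{The Range $4\leq p\leq8$}\label{secHigh}

\subsection{A Preliminary Assumption}

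We first treat the system for which the Dyson equation is available. The
restriction is removed in Subsection \ref{general}.
\medskip

\noindent\textbf{Assumption 3.} \emph{The variables $b_i=s_i$ are free and
semicircular.}

\subsection{The Main Proposition}

The matrix $h$ need not be a function of $S$, nor commute with it. Nevertheless
its commutators with the $A_i$ are controlled by those of $S$.

\begin{proposition}\label{key}
We have $\cE(h)\leq\cE(S)$.
\end{proposition}

\begin{proof}
All $A_i$ vanish on $\ker S$. Restricting them to the orthogonal complement
changes neither side, so we may assume that $S$ is invertible. Then
\[
a:=\eta(h)=h^{-1}-1
\]
is positive definite, and $0<h<1$. For $R_i=h^{-1/2}A_i-h^{1/2}A_i\,a^{-1}S$ we
have
\[
0\leq\sum_iR_i^*R_i=\eta(h^{-1})-Sa^{-1}S .
\]
We take the trace against $1-h$ and use the symmetry of $\eta$:
\begin{equation}\label{k1}
\tr\,(1-h)Sa^{-1}S\leq\tr\,\eta(1-h)\,h^{-1}=\tr\,(S-a)(1+a).
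\end{equation}

Choose a basis in which $h$ is diagonal, with entries $h_j$. The diagonal entries
of $1-h$ and $a^{-1}$ are $\alpha_j=1-h_j$ and $\beta_j=h_j/(1-h_j)$. They are
oppositely ordered, so that
\[
\alpha_j\beta_k+\alpha_k\beta_j\geq\alpha_j\beta_j+\alpha_k\beta_k=h_j+h_k .
\]
Multiplying by $|S_{jk}|^2/2$ and summing over $j,k$ gives
\begin{equation}\label{k2}
\tr\,(1-h)Sa^{-1}S\geq\tr S^2h .
\end{equation}
From \eqref{form}, \eqref{k1} and \eqref{k2} we get
\[
\cE(S,h)=\tr S^2h-\tr Sa\leq\tr S-\tr\,(1+a)a=\cE(h^{-1},h).
\]
In the same basis, since $h_jh_k\leq1$,
\[
\cE(h^{-1},h)=-\frac12\sum_{i,j,k}|(A_i)_{jk}|^2\,\frac{(h_j-h_k)^2}{h_jh_k}
\leq-\cE(h).
\]
Hence $\cE(h)\leq-\cE(S,h)\leq\cE(S)^{1/2}\cE(h)^{1/2}$ by the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{Proof of Theorem \ref{det}}

We have $\Tr\log(1+X_0^2)=\tr\ell(S)$. By \eqref{form}, every positive definite
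$g$ satisfies
\begin{equation}\label{split}
\Phi(g)+\cE(g)=\tr\,(2g+Sg^2-2\log g-2).
\end{equation}
For $g=g_0(S)$ the right-hand side equals $\tr\ell(S)$. Lemma \ref{var} therefore
gives
\[
\Tr\log(1+X^2)\leq\Phi(g_0(S))\leq\tr\ell(S),
\]
which is the first inequality in \eqref{detineq}.

For the second one let $(e_j)$ and $(f_k)$ be orthonormal eigenbases of $S$ and
$h$, with eigenvalues $\lambda_j$ and $h_k$. By \eqref{ell},
\[
\ell(\lambda_j)\leq2h_k+\lambda_jh_k^2-2\log h_k-2 .
\]
We multiply by $|\langle e_j,f_k\rangle|^2$ and sum over $j,k$. With
\eqref{split}, Lemma \ref{var} and Proposition \ref{key} we obtain
\[
\tr\ell(S)\leq\Phi(h)+\cE(h)\leq\Tr\log(1+X^2)+\cE(S).
\]
This proves Theorem \ref{det}. \qed

\subsection{From Determinants to Moments}

\begin{proposition}\label{high}
Under Assumption 3 we have $\Tr|X|^p\leq m_p\tr S^{p/2}$ for $4\leq p\leq8$.
\end{proposition}

\begin{proof}
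For a continuous function $f$ on $[0,\infty)$ put
$\Delta[f(y)]=\Tr f(X_0^2)-\Tr f(X^2)$. Since $\Tr|X_0|^p=m_p\tr S^q$, we have to
show that $\Delta[y^q]\geq0$ for $2\leq q\leq4$. By \eqref{mom},
\begin{equation}\label{d123}
\Delta[y]=\Delta[y^2]=0,\qquad\Delta[y^3]=3\,\cE(S).
\end{equation}
Theorem \ref{det}, applied to the matrices $\sqrt t\,A_i$, gives
\begin{equation}\label{dlog}
0\leq\Delta[\log(1+ty)]\leq t^3\cE(S)\qquad\text{for all }t>0 .
\end{equation}
Let $\varphi_k(y)=\int_0^yu^k(1+u)^{-1}du$. Then
\[
\varphi_2(y)=\log(1+y)-y+\frac{y^2}2,\qquad
\varphi_3(y)=\frac{y^3}3-\varphi_2(y).
\]
In view of \eqref{d123}, the two inequalities in \eqref{dlog} say precisely that
\[
\Delta[\varphi_2(ty)]\geq0\qquad\text{and}\qquad\Delta[\varphi_3(ty)]\geq0 .
\]
The function $\varphi_k$ is positive on $(0,\infty)$, of order $y^{k+1}$ at $0$
and of order $y^k$ at infinity. Hence for $k<q<k+1$
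\[
\int_0^\infty\varphi_k(ty)\,t^{-q-1}\,dt=c_{k,q}\,y^q,\qquad0<c_{k,q}<\infty .
\]
By Tonelli's theorem $\Delta[y^q]\geq0$ for $q\in(2,3)\cup(3,4)$. The values
$q=2,3,4$ follow by continuity.
\end{proof}

\subsection{The General Case}\label{general}

To pass to free symmetries we use the following theorem of Hein\"avaara
\cite[Corollary 1.2]{He1}: \emph{if $f:\mathbb R\to\mathbb R$ is smooth with
$f^{(4)}\geq0$, and $A,B$ are Hermitian matrices, then $t\mapsto\tr f(tA+B)$ is
smooth and has a nonnegative fourth derivative.} The replacement argument below
is Lindeberg's. Tropp \cite{Tro} combined it with sign information on derivatives
of trace functions. Fourth-order comparison of scalar free convolutions is
studied in \cite{He2,So}.

\begin{lemma}\label{compare}
Let the $\varepsilon_i$ be free symmetries and the $s_i$ free semicircular
variables. For $p\geq3$ and Hermitian $A_i$,
\[
\Tr\Big|\sum_iA_i\otimes\varepsilon_i\Big|^p\leq\Tr\Big|\sum_iA_i\otimes s_i\Big|^p .
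\]
\end{lemma}

\begin{proof}
The second derivative of $|x|^p$ is convex. By mollification it suffices to prove
the inequality with $|x|^p$ replaced by a smooth $f$ with $f^{(4)}\geq0$.

Let $\rho=\frac12(\delta_{-1}+\delta_1)$. If $F^{(4)}\geq0$ and $Q$ is the
polynomial of degree at most $3$ that matches $F$ and $F'$ at $\pm1$, then
$F\geq Q$ by the remainder formula of Hermite interpolation. The laws $\rho$ and
$\sigma$ have the same moments up to order $3$. Therefore
\begin{equation}\label{four}
\int F\,d\rho=\int Q\,d\rho=\int Q\,d\sigma\leq\int F\,d\sigma .
\end{equation}

Let $U_1,\ldots,U_n$ be independent Haar unitary $N\times N$ matrices, and let
$t_{ij}$ be independent real random variables, independent of the $U_i$. Put
\[
Y_N=\sum_iA_i\otimes U_i\operatorname{diag}(t_{i1},\ldots,t_{iN})\,U_i^* .
\]
This Hermitian matrix is affine in each $t_{ij}$. We condition on all other
variables and apply Hein\"avaara's theorem and \eqref{four}. It follows that
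$N^{-1}\mathbb E\tr f(Y_N)$ does not decrease when the law of one $t_{ij}$ is
changed from $\rho$ to $\sigma$. So its value when all laws are $\rho$ is at most
its value when all laws are $\sigma$.

As $N\to\infty$, these two values tend to $\Tr f(\sum A_i\otimes\varepsilon_i)$
and $\Tr f(\sum A_i\otimes s_i)$. For polynomial $f$ this follows from the law of
large numbers and Voiculescu's asymptotic freeness theorem for independently
rotated matrices \cite[Lecture 23]{NS}. It extends to continuous $f$ because
$\|Y_N\|\leq2\sum_i\|A_i\|$.
\end{proof}

\section{Summing up the Proofs of Theorems \ref{main} and \ref{classical}}\label{secS}

All lower bounds were obtained in Subsection \ref{examples}. By Lemma
\ref{reduce}, the upper bounds need only be proved in the form \eqref{sa}.
Proposition \ref{low} with $\kappa=2$ completes the proof of Theorem
\ref{classical}. With $\kappa=1$ it gives $K_p^p\leq2$ for the free systems and
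$2<p\leq4$. Proposition \ref{high} and Lemma \ref{compare} give $K_p^p\leq m_p$
for $4\leq p\leq8$.

It remains to prove the upper bound in \eqref{large}. By Lemma \ref{compare} we
may take the $b_i$ semicircular. For the extremal tuple of Lemma \ref{stat} we
have $\|\eta\|=\|S\|=1$, so \eqref{rec} and the recursion for the Catalan numbers
$m_{2k}$ give $\|M_k\|\leq m_{2k}$. Lemma \ref{stat} and H\"older's inequality
now yield
\[
\frac C2\leq\langle v,E(|X|^p)v\rangle
\leq\langle v,M_kv\rangle^{1-\theta}\langle v,M_{k+1}v\rangle^{\theta}
\leq m_{2k}^{1-\theta}m_{2k+2}^{\theta}.
\]
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{scalar}}\label{secSc}

The phases of the $a_i$ can be absorbed in the $u_i$. By Lemma \ref{reduce} we
may then work with $Y=\sum_ia_i\varepsilon_i$, where $a_i\geq0$ and the
$\varepsilon_i$ are free symmetries. For $p\geq3$ the assertion is Lemma
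\ref{compare} with $d=1$, since $\sum_ia_is_i$ has law $\sigma$.

For smaller $p$ we use the standard recursion for resolvents on trees. The
operator $Y$ is the adjacency operator of the Cayley tree of
$\mathbb Z_2*\cdots*\mathbb Z_2$, with weight $a_i$ on the edges of label $i$.
Fix $t>0$ and let $g=\tau(1+tY^2)^{-1}$ be the diagonal entry of $(1+tY^2)^{-1}$
at the root. Let $g^{(i)}>0$ be the same quantity after the edge of label $i$ at
the root has been deleted. Since trees are bipartite, these numbers are also the
diagonal entries of the corresponding operators $(1-\mathrm i\sqrt t\,Y)^{-1}$.
The Schur complement formula at the root gives
\[
\frac1g=1+t\sum_ja_j^2\,g^{(j)},\qquad
\frac1{g^{(i)}}=1+t\sum_{j\neq i}a_j^2\,g^{(j)} .
\]
Thus $g^{(i)}\geq g$ for all $i$, and $g+tg^2\leq1$. This means that
\begin{equation}\label{res}
\tau(1+tY^2)^{-1}\leq g_0(t)=\int(1+tx^2)^{-1}d\sigma(x).
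\end{equation}
Up to a positive factor, $y^q$ equals
\[
\int_0^\infty\Big(1-\frac1{1+ty}\Big)\frac{dt}{t^{q+1}}\quad(0<q<1),\qquad
\int_0^\infty\Big(\frac1{1+ty}-1+ty\Big)\frac{dt}{t^{q+1}}\quad(1<q<2).
\]
Since $\tau(Y^2)=1$, inequality \eqref{res} gives $\tau|Y|^p\geq m_p$ for $0<p<2$
and $\tau|Y|^p\leq m_p$ for $2<p<4$. At $p=2$ there is equality.

Finally take $a_i=n^{-1/2}$. The law of $Y$ tends to $\sigma$ by the free central
limit theorem, and each moment is bounded in $n$ by what has just been proved.
Hence $\tau|Y|^p\to m_p$ for every $p>0$, and both bounds are optimal. \qed

\end{document}
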